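# Learning Aggregate Queries on Monadically Dependent Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bergerem and Schweikardt (ICDT 2025) showed that integer-valued classifiers defined by counting terms of the logic $\mathsf{FOC}_1$ can be learned in sublinear time on indexed databases of polylogarithmic degree. They left open whether learning is tractable on nowhere dense classes, and whether PAC learning is possible. We answer both questions on the much larger monadically dependent graph classes, using rational linear combinations of boundedly many counting terms as hypotheses.

For an $n$-vertex graph from such a class, we build an index in time $O(n^7)$. It allows us to find a hypothesis consistent with $s$ examples in time $s(\log s)^{O(1)}n^{o(1)}$. It also supports agnostic PAC learning from a number of examples independent of $n$. Under the Exponential Time Hypothesis, learning is not fixed-parameter tractable on the colourings of any other hereditary graph class. The main tool is a rank theorem for monadically dependent classes of relational structures of any arity: parameters of the same type over the examples define functions that span a space of bounded dimension.

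## 1 Introduction

We ask on which databases aggregate queries can be learned efficiently from examples. We use the framework of Grohe and Turán [21], as extended to integer labels by van Bergerem and Schweikardt [6]. The instances are the $k$-tuples of a database $\mathcal A$. A classifier is given by a counting term $t(\bar x,\bar y)$ of the logic $\mathsf{FOC}_1$ [20] and a parameter tuple $\bar w$, and it maps $\bar v$ to $t(\bar v,\bar w)$. The learner may first build an index for $\mathcal A$. It then receives labelled examples and has to find a hypothesis of bounded size that fits them.

The algorithm of [6] searches for parameters near the examples. This is efficient when neighbourhoods are small, which fails even in simple databases.

**Example 1.1.** Let $\mathcal A$ consist of events that are linearly ordered by time, some of which are sales. The label of an event $x$ is the number of sales recorded up to $x$, where recording stopped at an unknown event $y$:
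$$t(x,y)=\#(z).\bigl(\mathtt{Sale}(z)\wedge z\le x\wedge z\le y\bigr).$$
Any two events are neighbours, and the matrix $(t(v,w))_{v,w}$ can have full rank. But fix a set $X$ of examples, and let $w$ vary between two consecutive ones. Then the vectors $(t(v,w))_{v\in X}$ span a space of dimension at most two.

We show that this phenomenon occurs for every counting term on every *monadically dependent* class. These are the classes whose colourings do not allow first-order logic to encode all graphs. They include all nowhere dense classes, all monadically stable classes, and all classes of bounded twin-width or merge-width (see [1, 17]).

#### Our contribution

For every monadically dependent class of relational structures, we reduce consistent learning and agnostic PAC learning of $\mathsf{FOC}_1$-terms to the evaluation of finitely many fixed terms (Theorem 3.3). For coloured graphs, we also construct an index that performs these evaluations in time $n^{o(1)}$. This gives sublinear-time learning after a precomputation whose exponent does not depend on the query (Theorem 3.1). A matching lower bound shows that monadic dependence is the exact limit of tractable learning on colourings of hereditary graph classes (Theorem 3.2).

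Our setting is more liberal than that of [6] in two ways. Hypotheses may use rational coefficients and boundedly many additional parameters, and the index is an arbitrary data structure. Our constants come from a compactness argument and are not explicit. Classes of polylogarithmic degree need not be monadically dependent, so the theorem of [6] is not a special case of ours.

#### Organisation

Section 2 fixes notation. Section 3 states the results and derives the learning algorithms from two lemmas. These are proved in Sections 4 and 5. Section 6 proves the lower bound, and Section 7 concludes.

#### Related work

Grohe and Ritzert [19] introduced sublinear-time learning of first-order formulas on structures of small degree. Van Bergerem, Grohe and Ritzert [3] proved that agnostic PAC learning of first-order formulas is fixed-parameter tractable on nowhere dense classes. They observed that learning reduces to model checking for $k=1$, but that this reduction breaks down for $k\ge2$. To our knowledge, our result on consistent learning is new even for Boolean first-order classifiers. Monadic second-order logic is treated in [4]. For counting logics on sparse classes, see [7] for VC dimension, [5] for multiclass learning, and [8, 20] for query evaluation.

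Dreier, Mählmann and Toruńczyk [17] recently proved that first-order model checking is fixed-parameter tractable on monadically dependent graph classes, using decompositions found together with Pilipczuk [15]. Our index adapts their tools to counting. The rank theorem rests on results of Braunfeld and Laskowski [10] about indiscernible sequences. The learner uses boosting followed by sparsification, as in the compression schemes of Moran and Yehudayoff [23] and of David, Moran and Yehudayoff [13]. Its use of one-sided approximations is inspired by the honest definitions of Chernikov and Simon [12].

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. We use random-access machines with the uniform cost measure. The word *bounded* and all asymptotic notation allow dependence on the class and on the terms under consideration, but not on the database or the examples.

#### Structures

A signature $\sigma$ is a finite set of relation symbols. A $\sigma$-structure $\mathcal A$ has a non-empty universe $A$, which is finite except in Section 4. We put $n=|A|$. A *colouring* is an expansion by a fixed number of unary relations. Distances, balls and neighbourhoods refer to the Gaifman graph. A graph class is *hereditary* if it is closed under induced subgraphs.

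#### First-order logic with counting

The logic $\mathsf{FOC}_1$ extends first-order logic $\mathsf{FO}$ as follows. For a formula $\varphi$, the term $\#\bar z.\varphi$ counts the tuples $\bar z$ that satisfy $\varphi$. Integers are terms, and so are sums and products of terms. If the terms $t_1,\dots,t_m$ together have at most one free variable and $\mathsf P$ is a numerical predicate, then $\mathsf P(t_1,\dots,t_m)$ is a formula. As in [6], numerical predicates are evaluated in constant time.

We write $[\varphi]$ for the $0/1$-valued term $\#().\varphi$, and $t(\bar v,\bar w)$ for the value of $t$ in the structure at hand. For sets $X,W$ of tuples, $t(X,W)$ is the matrix $(t(\bar v,\bar w))_{\bar v\in X,\bar w\in W}$. We use two simple observations.

* **(N1)** Multiplying out turns every term into an integer linear combination of terms $\#\bar z.\varphi$. In particular, terms are closed under summation over a variable.
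* **(N2)** Each subformula $\mathsf P(t_1,\dots,t_m)$ can be replaced by a new colour. Hence every $\mathsf{FOC}_1$-formula is equivalent to an $\mathsf{FO}$-formula in a colouring.

#### Monadic dependence

A formula $\psi(\bar x;\bar y)$ defines in $\mathcal A$ the family of sets $\{\bar v:\mathcal A\models\psi(\bar v;\bar w)\}$, where $\bar w$ ranges over all parameter tuples. A class $\mathcal C$ is *monadically dependent* if, for every $\mathsf{FO}$-formula, these families have bounded VC dimension on the colourings of $\mathcal C$. This is equivalent to the description in the introduction [2]. The property is preserved by colourings. By (N2), it also bounds the VC dimension of every $\mathsf{FOC}_1$-formula.

We freely use the Sauer–Shelah lemma, the $\varepsilon$-net and $\varepsilon$-approximation theorems, and the fact that the dual of a family of bounded VC dimension has bounded VC dimension [22].

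#### Hypotheses

Let $T$ be a finite set of terms $t(\bar x,\bar y)$ with $|\bar x|=k$ and $|\bar y|=\ell$. A *target* is a function $t(\cdot,\bar w)$ with $t\in T$ and $\bar w\in A^\ell$. For a finite set $T'$ of terms $t'(\bar x,\bar y')$ with $|\bar y'|=\ell'$, a *$T'$-hypothesis* is a function
$$h=\sum_{t'\in T'}c_{t'}\cdot t'(\cdot,\bar w'),\qquad c_{t'}\in\mathbb Q,\quad \bar w'\in A^{\ell'}.$$
Rounding its values to integers preserves all our guarantees. A function $h$ is *consistent* with $S\subseteq A^k\times\mathbb Z$ if $h(\bar v)=\lambda$ for all $(\bar v,\lambda)\in S$. Its *error* under a distribution on $A^k\times\mathbb Z$ is $\Pr[h(\bar v)\ne\lambda]$.

## 3 Learning $\mathsf{FOC}_1$-Definable Aggregate Queries

We consider the following problem.

> **Learn$(T,T')$**
>
> **Precomputation:** Given $\mathcal A$, build an index.
>
> **Consistent learning:** Given a set $S\subseteq A^k\times\mathbb Z$ of size $s$, return a $T'$-hypothesis consistent with $S$, or reject. Rejecting is allowed only if no target is consistent with $S$.
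>
> **Agnostic PAC learning:** Given $\varepsilon,\delta\in(0,\frac12)$ and independent examples from an arbitrary distribution on $A^k\times\mathbb Z$, return a $T'$-hypothesis. With probability at least $1-\delta$, its error must exceed that of the best target by at most $\varepsilon$.

Our main result is the following.

**Theorem 3.1.** *Let $\mathcal C$ be a monadically dependent class of coloured graphs, and let $T$ be a finite set of $\mathsf{FOC}_1$-terms. There are a finite set $T'$ of $\mathsf{FOC}_1$-terms and a deterministic algorithm for* Learn$(T,T')$ *on $\mathcal C$ with the following bounds.*

1. *The precomputation takes time $O(n^7)$.*
2. *Consistent learning takes time $s(\log s)^{O(1)}n^{o(1)}$.*
3. *Agnostic PAC learning uses $s=O(\varepsilon^{-2}\log\frac1{\varepsilon\delta})$ examples and time $s^{O(1)}n^{o(1)}$.*
4. *A hypothesis can be evaluated in time $n^{o(1)}$.*

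The assumption on $\mathcal C$ cannot be weakened for hereditary classes.

**Theorem 3.2.** *Let $\mathcal C$ be a hereditary graph class that is not monadically dependent, and consider learning on colourings of its graphs.*

1. *For some $T$, agnostic PAC learning is impossible with a number of examples independent of the graph.*
2. *Under the Exponential Time Hypothesis, there is no constant $c$ such that, for every $T$ and a suitable $T'$, precomputation and consistent learning take time $O((n+s)^c)$.*

The learning part of Theorem 3.1 works for arbitrary signatures. Order the universe arbitrarily, and let $u(\bar x,\bar y)$ be a term. A *value request* asks for $u(\bar a,\bar b)$, given $\bar a$ and $\bar b$. A *witness request* asks, given $\bar a$, for the lexicographically first $\bar b$ with $u(\bar a,\bar b)\neq0$, if there is one.

**Theorem 3.3.** *Let $\mathcal C$ be a monadically dependent class of $\sigma$-structures, and let $T$ be a finite set of $\mathsf{FOC}_1$-terms. For a suitable $T'$, both learning tasks can be solved by deterministic algorithms that access $\mathcal A\in\mathcal C$ only through requests for finitely many fixed terms. Counting each request as one step, consistent learning takes $s(\log s)^{O(1)}$ steps. Agnostic PAC learning uses $s=O(\varepsilon^{-2}\log\frac1{\varepsilon\delta})$ examples and $s^{O(1)}$ steps.*

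A witness can be found entry by entry, with $O(n)$ value requests for partial sums of $u^2$. Thus, on monadically dependent classes, learning is tractable whenever evaluation is. By [20], this covers effectively nowhere dense classes of any arity. Theorem 3.1 is immediate from Theorem 3.3 and the next lemma.

**Lemma 3.4.** *Fix a monadically dependent class of coloured graphs and an $\mathsf{FOC}_1$-term. After a precomputation in time $O(n^7)$, value and witness requests for the term can be answered in time $n^{o(1)}$.*

Before proving Theorem 3.3, we note that the learner cannot hope to recover the parameters of the target, even on coloured star forests. Given a graph on $[n]$, represent each edge $a<b$ by a star with $a$ red and $b$ blue leaves. Use one parameter for each edge of a prospective $j$-clique. Let $t$ be the number of parameters that are leaves, plus the squared differences of all leaf counts that should name the same clique vertex. Then $t$ takes the value $0$ exactly if a $j$-clique exists. So fitting $t$ to a single example is $\mathsf W[1]$-hard. A similar encoding is used in [20].

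We avoid this obstacle by means of the following lemma, which is our main technical tool. For a set $\Delta$ of formulas $\theta(\bar x_1,\dots,\bar x_d;\bar y)$ and a set $X\subseteq A^k$, write $\bar w\equiv_X\bar w'$ if $\bar w$ and $\bar w'$ satisfy the same formulas $\theta(\bar v_1,\dots,\bar v_d;\bar y)$ with $\theta\in\Delta$ and $\bar v_1,\dots,\bar v_d\in X$.

**Lemma 3.5 (Rank theorem).** *Let $\mathcal C$ be a monadically dependent class of $\sigma$-structures, and let $t(\bar x,\bar y)$ be an $\mathsf{FOC}_1$-term. There are $d\geq 1$ and a finite set $\Delta$ of $\mathsf{FOC}_1$-formulas such that, for all $\mathcal A\in\mathcal C$, all $X\subseteq A^k$ and every $\equiv_X$-class $W\subseteq A^\ell$, the matrix $t(X,W)$ has rank less than $d$.*

**Proof of Theorem 3.3.** We begin with two standard tools. The first is Matoušek's halving method [22], adapted to our access model.

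**Claim 3.6.** *Fix a formula $\psi(\bar x;\bar y)$. Given a distribution $\mu$ on a set of at most $s$ tuples, we can compute in $s(\log s)^{O(1)}$ steps a subset of bounded size that meets every $\psi$-definable set of measure greater than $1/10$.*

We call such a subset a *net*.

*Proof.* Let $v$ bound the VC dimension of $\psi$. Call a subset of a set $Y$ *admissible* if, on any $v+1$ or fewer elements of $Y$, it agrees with some $\psi$-definable set. Each such condition is tested by one value request. The admissible subsets include the traces of all definable sets and have VC dimension at most $v$. They can therefore be listed in $|Y|^{O(1)}$ steps, by adding the elements of $Y$ one at a time.

Take $\lceil s\mu(\bar v)\rceil$ copies of each $\bar v$, and pad to a multiset whose size is a power of two and at most $4s$. Sets of measure greater than $1/10$ have density at least $1/40$ in it. Cut the multiset into blocks of size $b=\Theta(\log^3 (2s))$, a power of two. By the method of conditional expectations, choose half of each block so that the density of every admissible subset changes by $O(\sqrt{(\log b)/b})$. Repeat until at most $b$ elements remain. For a suitable constant in $b$, the total change in density is at most $1/80$. Finally, find by exhaustive search a $1/80$-net of bounded size for the admissible subsets of the remaining elements. ◁

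The second tool is the boosting argument of [23].

**Claim 3.7.** *Let $\mathcal F$ be a family of bounded VC dimension on a set $M$ of size at most $s$. Suppose a procedure, given a distribution on $M$, returns a member of $\mathcal F$ of measure at least $9/10$. With $O(\log s)$ calls and $s(\log s)^{O(1)}$ further steps, we can select $N$ of the returned sets, with repetitions, such that each element of $M$ lies in more than half of them. The number $N$ depends only on the bound on the VC dimension.*

*Proof.* Start with unit weights. In each round, call the procedure on the normalised weights, and double the weights outside the returned set. After $p$ rounds, the total weight is at most $s\cdot1.1^p$. Since $2^{1/4}>1.1$, for some $p=O(\log s)$ every element has been missed in fewer than $p/4$ rounds. A $1/5$-approximation for the dual set system gives the required $N$ rounds. We find them by trying all $p^N$ choices. ◁

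*Consistent learning.* We try each $t\in T$ in turn, so fix $t$ and take $d,\Delta$ from Lemma 3.5. If $S$ gives two labels to one instance, we reject. Otherwise, $S$ is a function $\lambda\colon X\to\mathbb Z$ with $X\subseteq A^k$.

A *rule* $(D,g)$ consists of a *domain* $D\subseteq A^k$ and a rational linear combination $g$ of fewer than $d$ functions $t(\cdot,\bar w)$. The rule is *sound* if $g=\lambda$ on $D\cap X$.

**Claim 3.8.** *There is a procedure that, given a distribution $\mu$ on $X$, takes $s(\log s)^{O(1)}$ steps and either fails or returns a sound rule $(D,g)$ with $\mu(D)\ge9/10$. The domain is defined, with parameters, by one of finitely many fixed formulas. The procedure does not fail if some $t(\cdot,\bar w^*)$ is consistent with $S$.*

*Proof.* We first choose sets $\emptyset=Y_d\subseteq Y_{d-1}\subseteq\dots\subseteq Y_0\subseteq X$ of bounded size, in this order. Suppose $Y_{e+1}$ has been chosen. For $R\subseteq A^k$ and $L\subseteq A^\ell$ of size $e$, and for $\bar u\in A^\ell$, define the *$e$-cell*
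$$D_{R,L,\bar u}=\{\bar v\in A^k:\ \bar u\equiv_{Y_{e+1}\cup R\cup\{\bar v\}}\bar w\text{ for all }\bar w\in L\}.$$
All $e$-cells are defined by one formula with parameters. Let $N_e$ be the number that Claim 3.7 provides for their complements. An *$e$-domain* is the set of tuples that lie in at least half of $N_e$ given $e$-cells. The $e$-domains are again defined by one formula. We obtain $Y_e$ by adding to $Y_{e+1}$ a net for their complements. Thus
$$\text{every $e$-domain that contains $Y_e$ has $\mu$-measure at least }9/10.\tag{1}$$

We now explore a search tree of bounded size. A node at depth $e$ is a pair $(R,L)$ of $e$-element sets $R\subseteq X$ and $L\subseteq A^\ell$ such that $t(R,L)$ is invertible. The root is $(\emptyset,\emptyset)$. A node of depth $e<d$ is processed as follows.

Let $g$ be the unique linear combination of the functions $t(\cdot,\bar w)$, $\bar w\in L$, that agrees with $\lambda$ on $R$. Compute the set of mistakes $M=\{\bar v\in X:g(\bar v)\neq\lambda(\bar v)\}$. If $M=\emptyset$, return $(A^k,g)$.

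Otherwise, run Claim 3.7 on $M$ with the following procedure. Given a distribution on $M$, compute a net $M_0\subseteq M$ for the $e$-cells. Request a tuple $\bar u$ with
$$Y_e\subseteq D_{R,L,\bar u}\quad\text{and}\quad M_0\cap D_{R,L,\bar u}=\emptyset,\tag{2}$$
and return $M\setminus D_{R,L,\bar u}$. This set has measure at least $9/10$. There are two cases.

* **All these requests succeed.** The $N_e$ selected cells define an $e$-domain $D$ that contains $Y_e$ and avoids $M$. We return $(D,g)$. This rule is sound, and $\mu(D)\ge9/10$ by (1).
* **For some $M_0$, no tuple satisfies (2).** We stop boosting and branch. For each $\bar v\in M_0$, go through the boundedly many truth assignments to the formulas that define $\equiv_{Y_{e+1}\cup R\cup\{\bar v\}}$. For each assignment, request a tuple $\bar w'$ that realises it and satisfies $\det t(R\cup\{\bar v\},L\cup\{\bar w'\})\neq0$. The determinant is a term, so this is a witness request. Each answer yields a child $(R\cup\{\bar v\},L\cup\{\bar w'\})$.

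The procedure fails if no node returns a rule.

Suppose $t(\cdot,\bar w^*)$ is consistent with $S$. Call a node of depth $e$ *faithful* if $\bar w\equiv_{Y_e\cup R}\bar w^*$ for all $\bar w\in L$. The root is faithful. By Lemma 3.5, no node of depth $d$ is faithful. It therefore suffices to show that a faithful node that branches has a faithful child.

Faithfulness and $Y_{e+1}\subseteq Y_e$ give $Y_e\subseteq D_{R,L,\bar w^*}$. Since $\bar w^*$ does not satisfy (2), there is a tuple $\bar v\in M_0\cap D_{R,L,\bar w^*}$. Subtracting $g$ from the last column gives
$$\det t(R\cup\{\bar v\},L\cup\{\bar w^*\})=\det t(R,L)\cdot\bigl(\lambda(\bar v)-g(\bar v)\bigr)\neq0 .$$
Hence the request for $\bar v$ and the truth assignment of $\bar w^*$ returns some $\bar w'$. Over $Y_{e+1}\cup R\cup\{\bar v\}$, the tuple $\bar w'$ is equivalent to $\bar w^*$ by construction. So are the tuples in $L$, because $\bar v\in D_{R,L,\bar w^*}$. This child is faithful. ◁

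Apply Claim 3.7 to $X$ with the procedure of Claim 3.8. If the procedure fails, we move on to the next term of $T$, and we reject when none is left. Otherwise, we obtain boundedly many sound rules $(D_1,g_1),\dots,(D_N,g_N)$ whose domains cover $X$. If $\psi_i$ defines $D_i$, then
$$h=\sum_{i=1}^N g_i\cdot[\psi_i\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_{i-1}]$$
is consistent with $S$. Apart from coefficients and parameters, $h$ has only finitely many possible shapes. So it is a $T'$-hypothesis for a fixed finite set $T'$.

*Agnostic PAC learning.* Each rule can be reconstructed from the sets $Y_0,\dots,Y_d$, the labelled examples in $R$ in their order of insertion, the chosen truth assignments, and the nets $M_0$ of the selected rounds. To do so, we repeat the corresponding requests. Hence there is a constant $c$ such that $h$ is determined by a sequence of $c$ examples and $c$ further bits.

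Given a sample of size $s$, we reconstruct all $s^{O(1)}$ *candidates* of this form, skipping those for which the reconstruction fails. We return a candidate with the fewest mistakes on the sample.

Let $h^*$ be a target of least error. One candidate is the output of the consistent learner on the examples that $h^*$ classifies correctly. So the returned candidate makes no more mistakes on the sample than $h^*$. Once the $c$ positions in the sample and the $c$ bits are fixed, the candidate is independent of the other examples. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$, the empirical and true errors of $h^*$ and of all candidates differ by $O\bigl(\sqrt{\log(s/\delta)/s}\bigr)$. This is at most $\varepsilon/2$ for a suitable $s=O(\varepsilon^{-2}\log\frac1{\varepsilon\delta})$. ∎

## 4 Proof of Lemma 3.5

We pass to an infinite limit of counterexamples. There we separate the instances from the parameters by layers across which little information passes.

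A sequence of tuples is *indiscernible over* a set $B$ if all its increasing subsequences of the same finite length satisfy the same first-order formulas with parameters in $B$. A theory *admits coding on tuples* if, in some model, there are a formula $\gamma$ with parameters, tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$, for $i,j\in\mathbb Q$, such that $\gamma(\bar a_i,\bar b_j,c_{i'j'})$ holds exactly when $(i,j)=(i',j')$.

**Theorem 4.1** (Braunfeld and Laskowski [10, Theorem 1.1, corrected version]). *Suppose the theory of an infinite structure does not admit coding on tuples. Let $I$ and $I'$ be indiscernible sequences of tuples in it, indexed by $\mathbb Q$.*

* **(T)** *If $I$ is indiscernible over each single element of a set $B$, then it is indiscernible over $B$.*
* **(D)** *If each of $I,I'$ is indiscernible over the entries of the other, then, for every element $c$, one of them is indiscernible over $c$.*

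These properties are called endless indiscernible triviality and dp-minimality; see [24, Chapter 4] for this form of the latter. We also need to preserve large rank when passing to subsequences.

**Lemma 4.2.** *Let $K$ be a matrix of infinite rank over a field. There are rows $a_1,a_2,\dots$ and columns $b_1,b_2,\dots$ with the following property. For every $\rho$ there is a $p$ such that $(K(a_i,b_j))_{i,j\in J}$ has rank at least $\rho$ whenever $|J|=p$.*

*Proof.* Restrict $K$ to an infinite linearly independent set of columns, and fix a non-principal ultrafilter on this set. Let $E$ be the span of the rows, and let $E_0$ be the subspace of vectors that vanish almost everywhere.

Suppose $E/E_0$ has infinite dimension. Choose rows $a_1,a_2,\dots$ that are independent modulo $E_0$. We choose the columns successively so that every minor with row indices $i_1<\dots<i_\rho$ and column indices $j_1<\dots<j_\rho$, where $i_\rho\le j_1$, is non-zero. As a function of its last column, such a minor is a linear combination of $a_{i_1},\dots,a_{i_\rho}$. The coefficient of $a_{i_\rho}$ is non-zero by induction, so the combination is non-zero almost everywhere. Each column is subject to finitely many such conditions and can thus be chosen. Then $p=2\rho$ works.

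Suppose $E/E_0$ has finite dimension $e$. Write $K=K'+K''$, where the rows of $K'$ lie in $E_0$ and $K''$ has rank at most $e$. The matrix $K'$ is non-zero on every infinite set of columns. We can therefore successively choose $a_i,b_i$ with $K'(a_i,b_i)\ne0$ and $K'(a_{i'},b_i)=0$ for $i'<i$. The resulting submatrices of $K'$ are triangular and invertible, so $p=\rho+e$ works. ∎

**Proof of Lemma 3.5.** By (N1) and (N2), we may assume that $t$ is a linear combination of terms $\#\bar z.\varphi$ with $\varphi\in\mathsf{FO}$. The new colours occurring in $\Delta$ can afterwards be replaced by their definitions.

Suppose the lemma fails. Then, for every $d$, some $\mathcal A_d\in\mathcal C$ contains tuples $\bar v_1,\dots,\bar v_d$ and $\bar w_1,\dots,\bar w_d$ with two properties. The matrix $(t(\bar v_i,\bar w_j))$ is invertible, and all $\bar w_j$ satisfy the same formulas of quantifier rank at most $d$ with parameters from $\bar v_1,\dots,\bar v_d$. Permute the columns so that all leading principal minors are non-zero.

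Take a non-principal ultraproduct of the two-sorted structures $(\mathcal A_d,\mathbb Q,t)$. It is $\aleph_1$-saturated, and it consists of a $\sigma$-structure $\mathcal A$, a field $\mathbb F$ and a function $t$ into $\mathbb F$. Every set definable with parameters in $\mathcal A$ has a size in $\mathbb F$. Sizes are additive on disjoint unions and multiplicative on products, and $t$ is computed from them as in the finite.

The theory of $\mathcal A$ does not admit coding on tuples. Otherwise, by Łoś's theorem, arbitrarily large finite parts of a coding configuration would occur in $\mathcal C$. Giving suitable elements $c_{ij}$ a colour $U$, the formula $\exists z\,(U(z)\wedge\gamma(\bar x,\bar y,z))$ would then have unbounded VC dimension. So (T) and (D) hold in $\mathcal A$.

In $\mathcal A$ we have tuples $\bar v_i,\bar w_j$, for $i,j\geq 1$, whose matrix has infinite rank, and all $\bar w_j$ have the same type over the entries of all $\bar v_i$. Apply Lemma 4.2, and then Ramsey's theorem and saturation. This gives an indiscernible sequence $(\bar v_i\bar w_i)_{i\in\mathbb Q}$ that still has both properties. From now on, formulas and indiscernibility refer to $\sigma$ only.

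Put $I=(\bar v_i)_{i\in\mathbb Q}$. This sequence is indiscernible over each $\bar w_j$. Indeed, to compare two finite increasing subsequences of $I$, we may replace $\bar w_j$ by a tuple $\bar w_{j'}$ whose index exceeds all indices involved.

Let $Z$ be the set of elements over which $I$ is indiscernible. Enumerate all formulas $\theta(z;\bar x_1,\dots,\bar x_p)$. For $r\in\mathbb N$ and finite $J\subseteq\mathbb Q$, let $N_r(J)$ be the set of elements $c$ such that, for one of the first $r$ formulas, the truth value of $\theta(c;\cdot)$ is not constant on increasing subsequences of $(\bar v_i)_{i\in J}$. The sets $N_r(J)$ are definable and grow with $r$ and $J$. Their union is $A\setminus Z$.

Fix one summand $\#\bar z.\varphi(\bar x,\bar y,\bar z)$ of $t$, and let $m=|\bar z|$. For $P,Q\subseteq A$ and a division of the variables $\bar x\bar y\bar z$ into two groups, consider the truth table of $\varphi$. Its rows assign elements of $P$ to the first group, and its columns assign elements of $Q$ to the second. Call $(P,Q)$ *$D$-separated* if, for every division, this table has at most $D$ distinct columns.

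**Claim 4.3.** *For every $r$ there are $r'\geq r$ and $D$ such that, for every finite $J$, the pair $(N_r(J),A\setminus N_{r'}(J'))$ is $D$-separated for some finite $J'\supseteq J$.*

*Proof.* It suffices to treat one division. Write $\bar c\sim_J\bar c'$ if the columns of $\bar c$ and $\bar c'$ agree on all rows from $N_r(J)$. This relation is definable from $(\bar v_i)_{i\in J}$. The membership of all entries of a row in $N_r(J)$ is witnessed by at most $g$ indices, where $g$ depends only on $r$ and $\varphi$. We may assume $|J|\geq g$. Then $\sim_J$ is the intersection of the relations $\sim_{J_0}$ for the $g$-element sets $J_0\subseteq J$. We show that, on tuples from $Z$, the following hold for all $g$-element sets $J_0,J_1$.

1. The relations $\sim_{J_0}$ and $\sim_{J_1}$ coincide.
2. The relation $\sim_{J_0}$ has a finite number $D$ of classes.

By (T), the sequence $I$ is indiscernible over $Z$, which gives (1).

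Suppose (2) fails. Membership in $Z$ is expressed by a set of formulas over $I$. So Ramsey's theorem and saturation give a $\mathbb Q$-indexed sequence $I'$ of pairwise inequivalent tuples from $Z$ that is indiscernible over $I$. Conversely, $I$ is indiscernible over $I'$, because $I'$ lies in $Z$. Now $I$ is not indiscernible over any element of $N_r(J_0)$. By (D), the sequence $I'$ is indiscernible over each of these elements, and by (T) over all of $N_r(J_0)$. Its members are therefore equivalent, a contradiction.

By saturation, for given $J_0,J_1$, statements (1) and (2) remain true, with the same $D$, on tuples outside some set $N_{r'}(J'')$. This is a first-order property of the $\bar v_i$ with $i\in J_0\cup J_1\cup J''$. By indiscernibility, it is preserved when an order automorphism of $\mathbb Q$ is applied to the indices. Pairs $(J_0,J_1)$ have only finitely many order types, so one $r'\geq r$ works for all of them. Given $J$, let $J'$ be the union of $J$ and the sets $J''$ for all $J_0,J_1\subseteq J$. ◁

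Let $J\subseteq\mathbb Q$ be finite with $|J|\ge2$. We bound the rank of our summand on $J\times J$ independently of $J$.

Each coordinate of $I$ is either constant or takes pairwise distinct values. The constant entries lie in $Z$, as do the entries of the $\bar w_j$. The other entries of the $\bar v_i$ with $i\in J$ lie in $L_0=N_{r_0}(J)$, where $r_0$ is chosen so that the first $r_0$ formulas include the equalities between $z$ and the entries of $\bar x_1$. Applying Claim 4.3 a total of $m+1$ times gives definable sets
$$L_0\subseteq L_1\subseteq\dots\subseteq L_{m+1}\subseteq A\setminus Z$$
such that every pair $(L_p,A\setminus L_{p+1})$ is $D$-separated, with $D$ independent of $J$.

For $\bar c\in A^m$, let $p\in\{0,\dots,m\}$ be least such that no entry of $\bar c$ lies in the layer $L_{p+1}\setminus L_p$. Let $B\subseteq[m]$ be the set of positions whose entries lie in $L_p$. The tuples with a given pair $(p,B)$ form a product $P\times Q$. Here $P$ consists of the tuples in $L_p^B$ that meet every earlier layer, and $Q=(A\setminus L_{p+1})^{[m]\setminus B}$.

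Put the non-constant coordinates of $\bar x$ and the variables $\bar z_B$ into the first group, and all other variables into the second. The columns fall into at most $D$ definable classes $\kappa$. Let $f_\kappa(i)$ be the number of tuples in $P$ that, together with $\bar v_i$, give a row that is true on $\kappa$. Let $g_\kappa(j)$ be the number of tuples in $Q$ that, together with $\bar w_j$ and the constant entries, give a column in $\kappa$. Then $P\times Q$ contributes exactly
$$\sum_\kappa f_\kappa(i)\,g_\kappa(j)$$
to $\#\bar z.\varphi(\bar v_i,\bar w_j,\bar z)$, for all $i,j\in J$. So the summand has rank at most $(m+1)2^mD$ on $J\times J$.

This holds for every $J$ and every summand. Hence $(t(\bar v_i,\bar w_j))_{i,j\in\mathbb Q}$ has finite rank, a contradiction. ∎

## 5 Proof of Lemma 3.4

Let $G$ be a coloured graph from a fixed monadically dependent class, and order its vertex set $V$ arbitrarily. In this section, *few* means $n^{o(1)}$. We do not try to optimise the precomputation time.

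For $B\subseteq V$, the partition $\mathcal T(B)$ has the vertices of $B$ as singleton parts and groups the other vertices by their neighbourhood in $B$. For a partition $\mathcal P$, a *$\mathcal P$-flip* of $G$ is obtained by complementing the adjacency between some pairs of parts, which need not be distinct. We use the following results.

**Theorem 5.1** ([17, Theorems 1.1 and 1.2], [15, Damping Theorem]).

* **(a)** *A fixed $\mathsf{FO}$-sentence can be evaluated on $G$ in time $n^{3+o(1)}$.*
* **(b)** *For fixed $m,q$ and every $U\subseteq V$ with $|U|\geq2$, the $m$-tuples have at most $|U|^{O(1)}$ types of quantifier rank $q$ over $U$. The formulas in a type may use any number of parameters from $U$.*
* **(c)** *Fix $r$. Given $W\subseteq V$, one can compute in time $n^{3+o(1)}$ a set $W'$ with $|W'|\le|W|/2$ and a $\mathcal T(W')$-flip in which every ball of radius $r$ meets few parts of $\mathcal T(W\cup W')$.*

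These results are stated for uncoloured graphs. Colours can be encoded by pendant leaves, which preserves monadic dependence. So we may use (a) and (b) with boundedly many additional colours, and (a) with boundedly many parameters.

#### A chain of definable flips

The first step of the next proof replaces all flips of a partition by a single flip. Conversions of this kind appear in [9, 14]. The iteration of (c) follows [15].

**Lemma 5.2.** *Fix $R$. In time $O(n^5)$ one can compute partitions $\mathcal Q_0,\dots,\mathcal Q_L$, each refining the previous one, and $\mathcal Q_i$-flips $H_i$, such that $L=O(\log n)$ and the following hold.*

1. *$\mathcal Q_0$ has at most three parts, and $H_L$ has no edges.*
2. *For $i<L$, every ball of radius $R$ in $H_i\cup H_{i+1}$ meets few parts of $\mathcal Q_{i+1}$.*
3. *For each $i$, the graph $H_i$ and the equivalence relation of $\mathcal Q_i$ are defined by fixed formulas from $G$ and two additional colours.*

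*Proof.* Let $\mathcal P=\mathcal T(B)$, let $B'\supseteq B$ consist of the least vertices of its parts, and let $\mathcal Q=\mathcal T(B')$. For $X,Y\in\mathcal P$, let $d^1$ denote distance along the edges between $X$ and $Y$, and let $d^0$ denote distance along the non-edges between them. Call $x\in X$ and $y\in Y$ *far* if $d^0(x,y)>5$ or $d^1(x,y)>5$. A pair that is not far has distance at most $5$ in every $\mathcal P$-flip.

We claim that the far pairs between two parts of $\mathcal Q$ are all edges or all non-edges. Otherwise, there are a far edge $xy$ and a far non-edge $x'y'$, where $x,x'\in X$ share a part of $\mathcal Q$, and so do $y,y'\in Y$. Thus $d^0(x,y)>5$ and $d^1(x',y')>5$. The vertices $x,x'$ relate in the same way to $\min Y$, so $d^\alpha(x,x')\le2$ for some $\alpha\in\{0,1\}$. Likewise, $d^\beta(y,y')\le2$ for some $\beta$. Each case is contradictory:

* If $\alpha=\beta=0$, then $d^0(x,y)\le5$.
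* If $\alpha=\beta=1$, then $d^1(x',y')\le5$.
* If $\alpha=0$ and $\beta=1$, then the pair $x',y$ gives $d^0(x,y)\le3$ or $d^1(x',y')\le3$. The remaining case is symmetric.

Let $H$ be the $\mathcal Q$-flip that complements exactly the pairs of parts containing a far edge. No edge of $H$ is far, and both $H$ and $\mathcal Q$ are definable from $B$ and $B'$.

Now iterate Theorem 5.1(c) with radius $5R+2$, starting from $V$. This gives sets $V=W_L,W_{L-1},\dots,W_0=\emptyset$ and, for $j<L$, a $\mathcal T(W_j)$-flip $F_j$ whose balls meet few parts of $\mathcal T(W_j\cup W_{j+1})$. Apply the construction above to $B_i=W_0\cup\dots\cup W_i$ to obtain $B_i'$, $\mathcal Q_i$ and $H_i$. The sets $B'_i$ increase with $i$, and properties 1 and 3 are clear.

For property 2, fix $i<L$ and a vertex $a$. Let $X_\rho$ be the intersection of the balls of radius $\rho$ around $a$ in $F_0,\dots,F_i$. These graphs are flips for both $\mathcal T(B_i)$ and $\mathcal T(B_{i+1})$. Hence the ball of radius $R$ around $a$ in $H_i\cup H_{i+1}$ lies in $X_{5R}$. For $\rho\le5R+1$ and any $U\subseteq V$, we show:
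$$\text{if $U\cap X_{\rho+1}$ has few vertices, then $X_\rho$ meets few parts of $\mathcal T(U)$.}\tag{3}$$

A vertex outside $X_{\rho+1}$ has no $F_j$-neighbour in $X_\rho$, for some $j\le i$. Its $G$-neighbourhood in $X_\rho$ is thus a union of some of the few classes that $\mathcal T(W_j)$ induces on $X_\rho$. By the Sauer–Shelah lemma and $L=O(\log n)$, few such neighbourhoods occur. So the vertices of $U$ have few distinct neighbourhoods in $X_\rho$. Applying the Sauer–Shelah lemma to one representative of each of them proves (3).

The set $X_{5R+2}$ contains few vertices of each of $W_1,\dots,W_{i+1}$, and hence few of $B_{i+1}$. By (3), the set $X_{5R+1}$ meets few parts of $\mathcal T(B_{i+1})$, so it contains few vertices of $B'_{i+1}$. By (3) again, $X_{5R}$ meets few parts of $\mathcal Q_{i+1}$. ∎

#### Local types

Consider a structure on $V$ with at most two edge relations and any number of colours. The *$r$-local type* of a tuple $\bar b$ records two things:

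* the graph on its positions that joins two positions if their entries have distance at most $2r+1$;
* for every non-empty set $I$ of positions, the formulas of quantifier rank at most $r$ that $\bar b_I$ satisfies in its $r$-neighbourhood.

The tuple and its type are *connected* if this graph is. A non-empty proper set $I$ of positions *splits* $\bar b$ if it is a union of components. In that case, the local types of $\bar b_I$ and $\bar b_{I^c}$ determine that of $\bar b$, by the Feferman–Vaught theorem for disjoint unions.

By Gaifman's theorem [18], within one structure, the truth of a formula at $\bar b$ is determined by the $r$-local type of $\bar b$ for all large $r$. The required $r$ depends only on the quantifier rank and on $|\bar b|$, and not on the number of colours.

A function on $V^j$ is *decomposable* if it is a sum, over the non-empty proper sets $I\subset[j]$, of functions that depend only on the local types of $\bar b_I$ and $\bar b_{I^c}$. The next lemma is a form of the inclusion–exclusion argument in [6, 20].

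**Lemma 5.3.** *Let $F\colon V^j\to\mathbb Z$ depend only on the $r$-local type. There is another such function $F^{\mathrm{conn}}$ that vanishes on disconnected tuples and for which $F-F^{\mathrm{conn}}$ is decomposable.*

*Proof.* Put $(\Phi_IF)(\bar b)=F(\bar b')$, where $\bar b'$ is any tuple that is split by $I$ and has the same local types as $\bar b$ on $I$ and on $I^c$. If there is no such tuple, the value is $0$. Then $F-\Phi_IF$ vanishes on tuples split by $I$. Every set that splits $\bar b$ also splits $\bar b'$. So if $F$ vanishes on all tuples split by some $I'$, then so does $\Phi_IF$. We obtain $F^{\mathrm{conn}}$ by applying the operators $\mathrm{id}-\Phi_I$ for all $I$ in turn. ∎

Let $Y\subseteq V$ be a set such that membership in $Y$ depends only on the local type of a vertex. A *$Y$-product* is a function $\prod_I[\bar b_I\text{ has type }\tau_I]$, where $I$ ranges over the blocks of a partition of $[j]$, and each $\tau_I$ is a connected type realised in $Y$. Induction on $j$ with Lemma 5.3 gives the following.

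* **(P)** If $F$ depends only on the local type, then $F\cdot 1_{Y^j}$ is an integer linear combination of $Y$-products. If $F$ is decomposable, all blocks can be taken to have size less than $j$.

#### The index

We first treat value requests for a term $\#\bar z.\varphi(\bar x,\bar z)$, where $\varphi\in\mathsf{FO}$ and $m=|\bar x\bar z|\geq1$. We apply Lemma 5.2 with a radius $R$ fixed below.

Let $\mathcal H_i$ be the graph $H_i$ with the colours of $G$ and one colour for each part of $\mathcal Q_i$. For $0\le i<L$, let $\mathcal J_i$ be $\mathcal H_{i+1}$ with $H_i$ as a second edge relation. Put $\mathcal J_{-1}=\mathcal H_0$. For $i<i'$, the structure $\mathcal J_i$ is quantifier-free definable in $\mathcal H_{i'}$. For $i\geq0$, both $\mathcal H_i$ and $\mathcal H_{i+1}$ are quantifier-free definable in $\mathcal J_i$. By Gaifman's theorem, there are constants $1\le r_m\le r'_m\le r_{m-1}\le\dots\le r_2'\le r_1$, depending only on $\varphi$, such that the following hold for tuples of length at most $m$.

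* The $r_m$-local type in $\mathcal J_{-1}$ determines $\varphi$.
* For $i<i'$, the $r'_e$-local type in $\mathcal H_{i'}$ determines the $r_e$-local type in $\mathcal J_i$.
* The $r_{e-1}$-local type in $\mathcal J_i$ determines the $r'_e$-local type in $\mathcal H_{i+1}$ and, if $i\geq 0$, in $\mathcal H_i$.

Set $R=(m+1)(2r_1+1)$. For $a\in V$, $0\le i<L$ and $e\in[m]$, consider the few parts of $\mathcal Q_{i+1}$ that meet the ball of radius $R$ around $a$ in $\mathcal J_i$. Let $Y(a,i,e)$ be the set of vertices whose ball of radius $r_e$ in $\mathcal J_i$ meets only these parts. Put $Y(a,-1,e)=V$. Membership in $Y(a,i,e)$ depends only on the $r_e$-local type in $\mathcal J_i$. The set contains all vertices within distance $m(2r_1+1)$ of $a$.

**Claim 5.4.** *Tuples of length $j\le m$ from $Y=Y(a,i,e)$ have few $r_e$-local types in $\mathcal J_i$. Representatives can be computed in time $n^{4+o(1)}$.*

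*Proof.* Let $U$ contain one vertex from each of the few parts of $\mathcal Q_{i+1}$ within distance $r_e$ of $Y$. Expand $G$ by $Y$ and by the colours from Lemma 5.2 that define $\mathcal J_i$. The local type of a tuple from $Y$ is determined by its type over $U$ of some fixed rank $q$. So Theorem 5.1(b) gives the first assertion.

Equality of local types is expressed by a fixed formula. This formula describes the Ehrenfeucht–Fraïssé game and uses the equivalence relation of $\mathcal Q_{i+1}$ to compare colours. Denote equality of local types on $Y^j$ by $\approx_j$. For $p<j$, let $\bar b\approx_p\bar b'$ if every extension of either tuple by a vertex of $Y$ is $\approx_{p+1}$-equivalent to such an extension of the other.

Each $\approx_p$ is definable. It has few classes, because it is implied by equality of types of rank $q+j-p$ over $U$. The extensions of representatives for $\approx_p$ meet all classes of $\approx_{p+1}$. We can thus compute representatives for $p=1,\dots,j$ with $n^{1+o(1)}$ applications of Theorem 5.1(a). ◁

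A *basic type of order $e$* is a connected $r_e$-local type in some $\mathcal J_i$ of a tuple of length at most $e$ from some $Y(a,i,e)$. We list all $n^{1+o(1)}$ basic types, allowing repetitions.

**Claim 5.5.** *Let $F$ be the indicator function of a basic type of order $e$ and length $j$, and let $a\in V$. In time $n^{3+o(1)}$ we can compute an expansion*
$$F(\bar b)=c\cdot[\bar b=(a,\dots,a)]+\sum_\pi c_\pi\,\pi(\bar b)\tag{4}$$
*that is valid for all $\bar b\in V^j$ containing $a$. The sum has few terms, and each $\pi$ is a product of basic types of order $e-1$ over a partition of $[j]$.*

*Proof.* For $j=1$, take $c=F(a)$. Let $j\ge2$, and suppose the type belongs to $\mathcal J_{i_0}$. Put $K_{i_0}=F$. For $i>i_0$, let $K_i$ be $F^{\mathrm{conn}}$ with respect to $r'_e$-local types in $\mathcal H_i$. Then
$$F=K_L+\sum_{i=i_0}^{L-1}(K_i-K_{i+1}).$$
Since $H_L$ has no edges, $K_L$ is supported on constant tuples. This gives the first term of (4).

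The difference $K_i-K_{i+1}=(F-K_{i+1})-(F-K_i)$ is decomposable with respect to $r_{e-1}$-local types in $\mathcal J_i$. It is supported on tuples of diameter at most $m(2r'_e+1)$ in $\mathcal J_i$. On tuples containing $a$, it is therefore unchanged by multiplication with $1_{Y^j}$, where $Y=Y(a,i,e-1)$. Now (P) and Claim 5.4 give the expansion.

The functions built from $F$ by the operators $\Phi_I$ take boundedly many values. Each value is defined by a fixed formula with boundedly many colours and parameters. We obtain all coefficients by evaluating these formulas on the few concatenations of representatives. ◁

We store (4) for all basic types and all vertices, which takes time $n^{5+o(1)}$. For a basic type $\tau$ and a partial assignment $\alpha$ of vertices to its positions, let $N(\tau,\alpha)$ be the number of tuples of type $\tau$ that extend $\alpha$.

If $\alpha$ uses a vertex $a$, sum the expansion (4) for $a$ over all extensions of $\alpha$. This expresses $N(\tau,\alpha)$ through few products of values $N(\tau',\alpha')$ of smaller order. The recursion has depth at most $m$. It thus takes time $n^{o(1)}$, provided the values $N(\tau',\emptyset)$ have been tabulated. We tabulate them by increasing order, summing over all choices for the first position. Finally, by (P) in $\mathcal J_{-1}$, the indicator of $\varphi$ is a linear combination of boundedly many products of basic types. Hence value requests take time $n^{o(1)}$.

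For an arbitrary $\mathsf{FOC}_1$-term, we compute the colours in (N2) from the inside out, using $O(n)$ value requests for each, and then apply (N1).

For witness requests for $u(\bar x,\bar y)$, consider each position $p$ of $\bar y$ and each initial segment $V'$ of $V$. Using $V'$ as a colour, we build the index for the term
$$\sum_{y_p\in V'}\ \sum_{y_{p+1},y_{p+2},\dots}u(\bar x,\bar y)^2 .$$
The entries of the first witness are then found one after another by binary search. The total precomputation time is $n^{6+o(1)}$. ∎

## 6 Proof of Theorem 3.2

For part 1, take $T=\{[\psi]\}$ for a formula $\psi$ of unbounded VC dimension on the colourings of $\mathcal C$. The number of examples needed for PAC learning grows with the VC dimension, whatever hypotheses are allowed [25].

For part 2, we use the forbidden-subgraph characterisation of [16]. Together with heredity, it gives an $r\ge1$ and one of the following kinds of graph that occurs in $\mathcal C$ for every $N$. The vertices are $a_i$, $b_j$ and $p_{ij}^1,\dots,p_{ij}^r$ for $i,j\in[N]$. They form $r+2$ *layers*, and each sequence $p_{ij}^1,\dots,p_{ij}^r$ is a path.

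* In a *star crossing*, $p_{ij}^1$ is joined to $a_i$, and $p_{ij}^r$ is joined to $b_j$.
* A *clique crossing* additionally turns the neighbourhood of each $a_i$ and each $b_j$ into a clique.
* In a *half-graph crossing*, $p_{ij}^1$ is joined to $a_1,\dots,a_i$, and $p_{ij}^r$ is joined to $b_1,\dots,b_j$.
* In a *comparability grid*, we have $r=1$, $a_i=(i,0)$, $b_j=(0,j)$ and $p^1_{ij}=(i,j)$. Two vertices are adjacent if they are comparable in the product order.

In the first three cases, a fixed flip of the layers is also applied.

Colour the layers. A formula can then undo the flip and follow the paths. It can also recover $a_i$ from $p_{ij}^1$, as the neighbour in the $a$-layer whose neighbourhood in the $p^1$-layer is minimal under inclusion. The vertex $b_j$ is recovered in the same way.

Let $\Gamma$ be a graph on $\nu$ vertices in which we seek a $q$-clique. Put $N=b\nu$ for a constant $b$, and cut $[N]$ into $b$ intervals of length $\nu$. Keep only the paths whose two indices lie in the same interval. The resulting graph belongs to $\mathcal C$ and consists of $b$ *blocks*. Adjacency between different blocks depends only on the layers and on which block comes first.

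Encode a copy of $\Gamma$ in each block. To do so, give one colour to the vertices $p^1_{ii}$, and another to the vertices $p_{ij}^1$ that correspond to edges. There is a formula $\psi(x)$, independent of $b$ and $\Gamma$, saying that $x=a_i$ represents a vertex of a $q$-clique. Suppose a learner as in part 2 exists for $T=\{[\psi]\}$, with hypotheses that use $\ell'$ parameters. Choose $b=\ell'+1$, so that every hypothesis leaves some block free of parameters.

Fix a block $B$. A flip with boundedly many parts disconnects $B$ from the rest of the graph. By (N1), (N2) and the Feferman–Vaught theorem, each $t'\in T'$ is a sum of boundedly many products $f(x)g(\bar w')$, for $x\in B$ and $\bar w'$ outside $B$. So the hypotheses with no parameter in $B$ restrict on $B$ to a space of bounded dimension $e$.

Let $X$ be a set of vertices of $\Gamma$. Each labelling $X\to\{0,1\}$ yields a training set by copying it to all blocks. A space of dimension $e$ contains at most $2^e$ vectors with entries in $\{0,1\}$. Hence the learner returns a hypothesis for at most $b2^e$ labellings. One of these is the labelling given by $\psi$.

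Take $|X|=2^{b2^e}+1$ and run the learner on all labellings of $X$. Two vertices of $X$ agree in all labellings that are not rejected. So either both lie in a $q$-clique or neither does, and we discard one of them as a candidate. This elimination step is modelled on the hardness proof in [3].

After at most $\nu$ steps, boundedly many candidates remain, and one of them lies in a $q$-clique if any vertex does. We search their neighbourhoods recursively for $(q-1)$-cliques. For every fixed $q$, this decides $q$-Clique in time $O(\nu^{c'})$, with $c'$ independent of $q$. That contradicts the Exponential Time Hypothesis [11]. ∎

## 7 Conclusion

On colourings of hereditary graph classes, monadic dependence characterises when aggregate queries in $\mathsf{FOC}_1$ can be learned from a number of examples independent of the database. Under the Exponential Time Hypothesis, it also characterises when they can be learned efficiently. The rank theorem makes this possible: once the type of the parameters over the examples is fixed, the remaining problem is linear algebra in bounded dimension.

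Three questions remain. Can the constants in Lemma 3.5 be made explicit? Can the rational coefficients be replaced by integers? Can agnostic learning be done in time polynomial in $1/\varepsilon$, with an exponent independent of the query?
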